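\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}[section]

\title{On Nikodym-type sets for families of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

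\begin{document}
\maketitle

\begin{abstract}
A planar null set can contain a punctured line through every point, but it cannot contain a circle around every point. Chang, Chen, Guo, Shen, Yang and Zahl \cite{CCGSYZ} explained the difference: an analytic family of plane curves with two prescribed parameters admits Nikodym-type sets exactly when its curves are reused in a suitable sense. We prove such a characterization for hypersurfaces in every dimension, with any number of prescribed parameters, and for parameter sets of every integer dimension. We also compute the largest Hausdorff dimension of a parameter set served by a null set. Whenever Nikodym-type sets exist, we construct one that serves an open set of parameters and omits only a lower-dimensional part of each hypersurface.

We then determine how much regularity is needed. The characterization holds in a Denjoy--Carleman class if and only if the class is quasianalytic. For smooth families an infinitesimal form of reuse is still necessary, but the families that admit Nikodym-type sets do not form a Borel set.
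\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}
Nikodym \cite{Nik27} found a planar null set that contains a punctured line segment through almost every point of a square, and Falconer \cite{Fal86} constructed analogous sets in higher dimensions. Spheres behave differently. A set that contains a sphere around each point of a Borel set $F$ cannot be null if $|F|>0$ \cite{Ste76,Bou86,Mar87}, or even if $\dim F>1$ \cite{Mit99,Wol00}.

Recently Chang, Chen, Guo, Shen, Yang and Zahl \cite{CCGSYZ} determined which analytic families of plane curves behave like lines and which behave like circles, when two parameters of the curve are prescribed. We study the same question without the restrictions on the dimension and on the number of parameters, and we find out how far analyticity can be relaxed. Throughout, $\dim$ is Hausdorff dimension, and a function is \emph{flat} at a point if it vanishes there together with all its derivatives.

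\begin{definition}\label{defFamily}
Let $m,n\ge1$ and $d\ge0$. Let $T\subset\RR^m$ and $W\subset\RR^n\times\RR^d$ be non-empty and open, with $T$ connected. We write points of $W$ as $w=(z,u)$, and put $\pi(w)=z$. A smooth function $\gamma\colon T\times W\to\RR$ defines a \emph{family of hypersurfaces} $\Gamma$, whose members are
\[
\beta_w=\beta_{z,u}=\{(t,\gamma(t,z,u))\colon t\in T\}\subset\RR^{m+1}.
\]
We regard $z$ as prescribed and $u$ as free.
\end{definition}

\begin{definition}\label{defNikodym}
For a Borel set $E\subset\RR^{m+1}$, let
\[
F(E)=\pi\big(\{w\in W\colon \HH^m(\beta_w\cap E)>0\}\big).
\]
Let $1\le r\le n$ be an integer. We say that $\Gamma$ \emph{admits $r$-Nikodym sets} if $\HH^r(F(E))>0$ for some Borel set $E$ with $|E|=0$. When $r=n$ we say that $\Gamma$ \emph{admits Nikodym sets}.
\end{definition}

The set $F(E)$ is a projection of a Borel set, and so it is measurable. Hence for $m=1$ and $r=n$ this is the notion studied in \cite{CCGSYZ}. That paper settles the case $m=1$, $n=r=2$ for analytic $\gamma$. For $n=1$, Nikodym sets are supplied by a construction of Wisewell \cite{Wis04}.

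\subsection{Reuse and foliations}
The next three definitions adapt those of \cite{CCGSYZ} to our setting.

\begin{definition}\label{defReuse}
For a hypersurface $\beta$, let $\hat\beta=\{w\in W\colon\beta_w=\beta\}$ and $\beta^*=\pi(\hat\beta)$. We say that $\Gamma$ has \emph{massive $r$-reuse} if $\HH^r(\beta^*)>0$ for some $\beta$. For an integer $j\geq0$, let $R_j$ be the set of $w\in W$ such that
\[
\HH^j\big(\pi(\hat\beta_w\cap W^\circ)\big)>0\quad\text{for every neighbourhood $W^\circ$ of $w$.}
\]
\end{definition}

\begin{definition}\label{defFoliation}
Let $\mathcal V$ be a countable set of smooth vector fields on $\RR^{m+1}$. It \emph{covers} $\beta$ if at almost every point of $\beta$ some field in $\mathcal V$ is non-zero and normal to $\beta$. We say that $\Gamma$ has \emph{local $(r-1)$-reuse not covered by foliations} if, for every such $\mathcal V$, the set
\begin{equation}\label{defQ}
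Q_r(\mathcal V)=\pi\big(\{w\in R_{r-1}\colon \mathcal V\text{ does not cover }\beta_w\}\big)
\end{equation}
contains a Borel set of positive $\HH^r$ measure.
\end{definition}

\begin{definition}\label{defRank}
Let $S\subset W$ be a non-empty smooth submanifold. For $w\in S$, let $K_S(w)$ be the space of $v\in T_wS$ with $\partial_v\gamma(\cdot,w)\equiv0$. We say that $S$ has \emph{constant rank} if the numbers
\[
\fr(S)=\dim S-\dim K_S(w),\qquad \fb(S)=\dim\pi(K_S(w)),\qquad \fn(S)=\dim\pi(T_wS)
\]
do not depend on $w$.
\end{definition}

Thus $S$ carries an $\fr(S)$-parameter family of hypersurfaces, and each of them serves a $\fb(S)$-dimensional set of points $z$. We always have $\fb(S)\le\fn(S)\le\fb(S)+\fr(S)$.

\begin{example}\label{basicExample}
Let $n=m+1$. For hyperplanes through $z$, the triple $(\fr(W),\fb(W),\fn(W))$ is $(n,n-1,n)$. For horizontal hyperplanes through $z$ it is $(1,n-1,n)$. For caps of spheres centered at $z$ it is $(n+1,0,n)$. Only the first family admits Nikodym sets.
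\end{example}

\subsection{Which families of hypersurfaces admit Nikodym sets?}
Let $M=(M_j)_{j\ge0}$ be a positive sequence such that $1=M_0\le M_1$ and $M_j/j!$ is log-convex. The \emph{Denjoy--Carleman class} $C^M$ consists of the smooth functions $f$ that satisfy, on each compact subset of their domain, $|\partial^\alpha f|\le A^{|\alpha|+1}M_{|\alpha|}$ for some $A$ and all $\alpha$. The class is \emph{quasianalytic} if
\[
\sum_{j}M_j/M_{j+1}=\infty.
\]
The choice $M_j=j!$ gives the analytic functions. Our main result is the following.

\begin{theorem}\label{mainThm}
Let $\gamma\colon T\times W\to\RR$ be analytic, or more generally let it belong to a quasianalytic class $C^M$. Let $1\le r\le n$. The following are equivalent.
\begin{enumerate}[(a)]
\item\label{itemA} $\Gamma$ admits $r$-Nikodym sets.
\item\label{itemB} $\Gamma$ has massive $r$-reuse, or it has local $(r-1)$-reuse not covered by foliations.
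\item\label{itemC} Some constant rank submanifold $S\subset W$ satisfies
\[
\mathrm{(I)}\ \ \fb(S)\ge r,\qquad\text{or}\qquad \mathrm{(II)}\ \ \fb(S)=r-1,\quad \fn(S)\ge r,\quad \fr(S)\ge2.
\]
\item\label{itemD} There are a null Borel set $E\subset\RR^{m+1}$ and a set $F\subset\RR^n$ with the following properties. The orthogonal projection of $F$ to some $r$-plane has non-empty interior, and for each $z\in F$ there is $u$ with $\dim(\beta_{z,u}\setminus E)\le m-1$. If $m=1$, then $\beta_{z,u}\setminus E$ is discrete.
\end{enumerate}
\end{theorem}

For $m=1$, $n=r=2$ and analytic $\gamma$, the equivalence of \ref{itemA} and \ref{itemB} is \cite[Theorem 1.4]{CCGSYZ}. Even in that case, \ref{itemD} is a stronger conclusion than the one obtained there: the set $F$ contains a disk, and $E$ contains entire curves with isolated punctures.

The numbers $\fr,\fb,\fn$ can only decrease on passing to a submanifold. So if $W$ itself has constant rank, it suffices to test \ref{itemC} with $S=W$.

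The next result treats fractional dimensions, both for $F(E)$ and for $E$.

\begin{theorem}\label{dimThm}
Let $\gamma$ be as in Theorem \ref{mainThm}. Then $b_*=\max_\beta\dim\beta^*$ exists and is an integer. For $0\le\sigma\le1$ we have
\[
\max\big\{\dim F(E)\colon E\text{ Borel},\ |E|=0,\ \dim E\le m+\sigma\big\}=
\begin{cases}
b_*+\sigma&\text{if }\dim\pi(R_{b_*})>b_*,\\
b_*&\text{otherwise.}
\end{cases}
\]
\end{theorem}

In particular, if each hypersurface determines $z$, then $\dim F(E)\le1$ for every null set $E$. For spheres this is the threshold of Mitsis \cite{Mit99} and Wolff \cite{Wol00}.

\subsection{How much regularity is needed?}
It is suggested in \cite{CCGSYZ} that some hypothesis like analyticity is unavoidable. We show that among Denjoy--Carleman classes, quasianalyticity is exactly the right one.

\begin{theorem}\label{sharpThm}
Let $T=(0,1)$ and $W=(0,1)^2\times\RR$, so that $m=d=1$ and $n=2$. Suppose that $C^M$ is not quasianalytic.
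\begin{enumerate}[(i)]
\item There is $\gamma\in C^M(\RR^4)$ such that the curves $\beta_w$, $w\in W$, are all distinct, and $\Gamma$ admits Nikodym sets.
\item There is $\gamma\in C^M(\RR^4)$ such that $\Gamma$ has local $1$-reuse not covered by foliations, and $\Gamma$ does not admit Nikodym sets.
\end{enumerate}
Moreover, the set of $\gamma\in C^\infty(\RR^4)$ for which $\Gamma$ admits Nikodym sets is not a Borel subset of $C^\infty(\RR^4)$.
\end{theorem}

Thus both implications between \ref{itemA} and \ref{itemB} fail in every non-quasianalytic class. The last assertion rules out any criterion for smooth families that is built from countably many open or closed conditions on $\gamma$.

The two estimates behind Theorem \ref{mainThm} do hold for smooth families. To state the first, we measure infinitesimal reuse by
\[
\fb_\infty(t,w)=\dim\pi(K(t,w)),\qquad K(t,w)=\{v\in\RR^{n+d}\colon\partial_v\gamma(\cdot,w)\text{ is flat at }t\}.
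\]
For an integer $b\ge0$, let $F_b(E)$ be the image under $\pi$ of
\begin{equation}\label{defA}
\big\{w\in W\colon |\{t\in T\colon (t,\gamma(t,w))\in E,\ \fb_\infty(t,w)\le b\}|>0\big\}.
\end{equation}

\begin{theorem}\label{smoothThm}
Let $\gamma$ be smooth and let $E\subset\RR^{m+1}$ be a null Borel set. If $F_b(E)\neq\emptyset$, then
\[
\dim F_b(E)\le b+\dim E-m\le b+1.
\]
In particular, if $\fb_\infty\le n-2$ everywhere, then $\Gamma$ does not admit Nikodym sets.
\end{theorem}

The cinematic curvature condition forces $\fb_\infty=0$, so this extends \cite[Corollary 1.2]{CCGSYZ}. Related results are known under non-degeneracy hypotheses. Zahl \cite{Zah26} proved dimension bounds for unions of cinematic curves. Harris \cite{Har22} and Jeon--Oh \cite{JO26} proved positive measure theorems for non-degenerate families of linear projections, and Iosevich--Li--Taylor \cite{ILT26} did so for unions of variable hypersurfaces that satisfy curvature conditions.

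\subsection{Pinned points and higher codimension}
Our construction works in any codimension. Definitions \ref{defFamily}, \ref{defNikodym}, \ref{defReuse} and \ref{defRank} make sense for $\gamma\colon T\times W\to\RR^e$, with $\beta_w\subset\RR^{m+e}$. We call the point $(t,\gamma(t,w))$ of $\beta_w$ \emph{pinned} if $\partial_u^\alpha\gamma(t,w)=0$ for all $|\alpha|\ge1$. For lines through $z$, the only pinned point is $z$ itself.

\begin{theorem}\label{existThm}
Let $\gamma\colon T\times W\to\RR^e$ be smooth. Suppose that $W$ has constant rank and $\fb(W)\ge n-e$. Then there is a null Borel set $E\subset\RR^{m+e}$ with the following property. For every $z\in\pi(W)$, and for all $u$ in a residual subset of $\{u\colon (z,u)\in W\}$, the set $E$ contains every point of $\beta_{z,u}$ that is not pinned.
\end{theorem}

The proof uses Venetian blinds \cite{Dav52,Fal86}, and the scheme of turning segments slowly while keeping their total length bounded follows Chang--Fraser--McDonald--Meyer--Taylor \cite{CFMMT}. Baire category was applied to such problems by K\"orner \cite{Kor03} and by Chang--Cs\"ornyei--H\'era--Keleti \cite{CCHK18}, who obtained results of this type for hyperplanes.

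\begin{corollary}\label{codimCor}
Let $\gamma\colon T\times W\to\RR^e$ be smooth and let $n\le e$. Then $\Gamma$ fails to admit Nikodym sets if and only if $n=e$, $D_u\gamma\equiv0$, and $\det D_z\gamma\ne0$ almost everywhere.
\end{corollary}

Wisewell's theorem \cite{Wis04} needs less smoothness, but assumes that $D_u\gamma$ has rank $e$. For $n=2$, Theorem \ref{mainThm} and Corollary \ref{codimCor} together treat analytic families of every dimension and codimension.

We do not obtain a characterization when $n>e\ge2$. In that range reuse is no longer necessary. For example, the lines and curves given by
\[
\gamma(t,z,u)=(u+z_1t,\ z_2,\dots,z_{e-1},\ z_e+z_{e+1}t+\dots+z_nt^{n-e})
\]
are all distinct, and yet the product of a planar Besicovitch set with $\RR^{e-1}$ is a Nikodym set for them.

\begin{problem}
Which analytic families with $n>e\ge2$ admit Nikodym sets?
\end{problem}

\subsection{Structure of the paper}
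Section \ref{smoothingSection} proves Theorem \ref{smoothThm}, and Section \ref{blindsSection} proves Theorem \ref{existThm} and Corollary \ref{codimCor}. In Section \ref{tameSection} we use tame geometry to divide $W$ into pieces of constant rank, following the strategy of \cite{CCGSYZ}. Theorems \ref{mainThm}, \ref{dimThm} and \ref{sharpThm} are proved in Sections \ref{mainSection}, \ref{dimSection} and \ref{sharpSection}.


\section{Local smoothing and infinitesimal reuse}\label{smoothingSection}
In this section $W$ is an open subset of some $\RR^N$ and $\pi\colon W\to\RR^n$ is an arbitrary smooth map. We put $\fb_\infty(t,w)=\dim D\pi(w)K(t,w)$ and prove Theorem \ref{smoothThm} in this generality, so that it can be applied in charts of a submanifold.

The idea of testing a local smoothing estimate against a Frostman measure goes back to Wolff \cite{Wol00}, and approximation by polynomials on short intervals is used for related purposes in \cite{Zah26}.

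\subsection{Polynomial hypersurfaces}
We use the following estimate, which rests on the decoupling theorem of \cite{BDG16}. Here $P_k$ is the Littlewood--Paley projection on $\RR^2$ to frequencies of size about $2^k$.

\begin{theorem}[{\cite[Theorem 2.1]{CCGSYZ}}]\label{LSThm}
Let $L\ge3$, $p=L(L-1)$ and $\chi\in C_c^\infty(\RR\times\RR^L)$. Identify $x\in\RR^L$ with the polynomial $x(t)=\sum_{i<L}x_it^i$, and let $Af(x)=\int f(t,x(t))\chi(t,x)\,dt$. Then for all $\eps>0$ and $k\ge1$,
\[
\Vert AP_kf\Vert_{L^p(\RR^L)}\lesssim_{L,\chi,\eps}2^{-k(\frac{L-1}p-\eps)}\Vert f\Vert_{L^p(\RR^2)}.
\]
\end{theorem}

This is the case $d=L-2$ of the cited theorem, applied to a family whose cinematic determinant is a non-zero constant. The requirement there that $\chi$ has small support is removed by translations and a partition of unity.

Fix a real even Schwartz function $\varphi$ on $\RR$ with $\hat\varphi=1$ on $[-1,1]$ and $\supp\hat\varphi\subset[-2,2]$. Let $\varphi_\delta=\delta^{-1}\varphi(\cdot/\delta)$ and $\psi_\delta=\varphi_\delta-\varphi_{2\delta}$. Convolutions with these functions always act in the last variable.

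\begin{lemma}\label{polyLem}
Let $\mathcal P$ be the space of polynomials of degree less than $L$ on $\RR^m$, where $L\ge3$, and let $R\ge1$, $\sigma>0$. There is $\eta>0$ with the following property. Let $0<\delta<1$, and let $\mu$ be a measure of mass at most $1$ on $B(0,R)\subset\mathcal P$ that gives mass at most $R\delta^{1+\sigma}$ to each ball of radius $\delta$. Then
\begin{equation}\label{polyEst}
\int_{[0,1]^m}\int_\RR\Big|\int\psi_\delta(y-x(t))\,d\mu(x)\Big|\,dy\,dt\lesssim_{m,L,R,\sigma}\delta^\eta.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. Suppose first that $m=1$. For fixed $(t,y)$, the function $x\mapsto\psi_\delta(y-x(t))$ has Fourier support in $B(0,2L/\delta)$. Choose a Schwartz function $\zeta$ on $\RR^L$ with $\hat\zeta=1$ on $B(0,3L)$, and let $g=\mu*\delta^{-L}\zeta(\cdot/\delta)$. The inner integral in \eqref{polyEst} is unchanged if $d\mu$ is replaced by $g\,dx$. Since $\Vert g\Vert_1\lesssim1$ and $\Vert g\Vert_\infty\lesssim\delta^{1+\sigma-L}$, we have
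\[
\Vert g\Vert_{p'}\lesssim\delta^{(1+\sigma-L)/p}.
\]
By the decay of $\zeta$ and $\varphi$, we may restrict $x$ to $B(0,2R)$, and then $y$ to a fixed bounded interval $I$, at a cost of $O(\delta)$. By duality, what remains equals
\[
\int_{B(0,2R)}g(x)\,A(f*\psi_\delta)(x)\,dx,
\]
where $|f|\le1$, $f$ is supported in $[0,1]\times I$, and $\chi=1$ on $[0,1]\times B(0,2R)$. The function $f*\psi_\delta$ has $L^p$ norm $O(1)$ and Fourier support in $\{|\xi|\ge1/(2\delta)\}$. Summing Theorem \ref{LSThm} over $2^k\gtrsim1/\delta$ gives $\Vert A(f*\psi_\delta)\Vert_p\lesssim\delta^{(L-1)/p-\eps}$. H\"older's inequality now gives \eqref{polyEst} with $\eta=\min(1,\sigma/(2p))$.

For general $m$ and $a=(a_2,\dots,a_m)\in[-1,1]^{m-1}$, consider the curve
\[
c_a(s)=\big(s,\ a_2+s^L,\ \dots,\ a_m+s^{L^{m-1}}\big),\qquad0\le s\le1.
\]
The linear map $x\mapsto x\circ c_a$ takes $\mathcal P$ into the polynomials of degree less than $L^m$ in one variable. It is a translation of the argument, followed by a substitution that sends distinct monomials to distinct monomials. Hence it is bi-Lipschitz onto its image, uniformly in $a$. Apply the case $m=1$ to the image of $\mu$, and integrate in $a$. This proves \eqref{polyEst}, since $(s,a)\mapsto c_a(s)$ has Jacobian $1$ and its image contains $[0,1]^m$.
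\end{proof}

\subsection{From polynomials to smooth families}
Write $J_t^k(w)=(\partial_t^\alpha\gamma(t,w))_{|\alpha|\le k}$ for the $k$-jet of $\beta_w$ at $t$.

\begin{lemma}\label{acLem}
Let $\mu$ be a compactly supported probability measure on $W$. Let $\GG$ be the set of $(t,w)\in T\times\supp\mu$ for which there are $k\ge1$, $\alpha>1$ and $C$ such that
\begin{equation}\label{jetCondition}
\mu\{w'\colon|J_t^k(w')-J^k_t(w)|<\rho\}\le C\rho^\alpha\quad\text{for all }\rho>0.
\end{equation}
Then $\GG$ is Borel, and the image of $(dt\times\mu)|_\GG$ under $(t,w)\mapsto(t,\gamma(t,w))$ is absolutely continuous.
\end{lemma}

\begin{proof}
We may restrict $t$ to a closed cube in $T$, and after rescaling we take it to be $[0,1]^m$. Countably many triples $(k,\alpha,C)$ suffice to define $\GG$. Fix one, and let $\GG_0$ be the set of $(t,w)\in[0,1]^m\times\supp\mu$ that satisfy \eqref{jetCondition}. The left side of \eqref{jetCondition} is lower semicontinuous in $(t,w)$, so $\GG_0$ is compact. It is enough to treat $\GG_0$.

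Choose $\kappa,\sigma>0$ with $(1-\kappa k)\alpha=1+\sigma$, and an integer $L\ge k+2$ with $\kappa L\ge2$. For $j\ge1$ let $\delta=2^{-j}$ and $\ell=2^{-\lceil\kappa j\rceil}$. For each closed dyadic cube $Q=t_Q+\ell[0,1]^m$ in $[0,1]^m$, let $W_Q$ be the projection of $\GG_0\cap(Q\times W)$ to $W$. The sets $\GG_j=\bigcup_QQ\times W_Q$ decrease with $j$ and contain $\GG_0$. Let $\nu_j$ be the image of $(dt\times\mu)|_{\GG_j}$. We claim that for some $\eta>0$,
\begin{equation}\label{decay}
\Vert\nu_j*\psi_\delta\Vert_{L^1(\RR^{m+1})}\lesssim\delta^\eta.
\end{equation}

Fix $Q$. For $w\in W_Q$, let $x_w\in\mathcal P$ be the Taylor polynomial at $0$ of $\tau\mapsto\gamma(t_Q+\ell\tau,w)$. The polynomials $x_w$ are uniformly bounded, and the error in $C^k([0,1]^m)$ is $O(\ell^L)=O(\delta^2)$. If $w,w'\in W_Q$ and $|x_w-x_{w'}|\le2\delta$, it follows that
\[
|J^k_t(w)-J^k_t(w')|\lesssim\delta\ell^{-k}\lesssim\delta^{1-\kappa k}\quad\text{for all }t\in Q.
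\]
Take $t\in Q$ with $(t,w)\in\GG_0$ and apply \eqref{jetCondition}. We find that the image of $\mu|_{W_Q}$ under $w\mapsto x_w$ gives mass $O(\delta^{1+\sigma})$ to each ball of radius $\delta$. For $t=t_Q+\ell\tau$ in the interior of $Q$,
\[
\nu_j*\psi_\delta(t,y)=\int_{W_Q}\psi_\delta(y-\gamma(t,w))\,d\mu(w).
\]
Replacing $\gamma(t,w)$ by $x_w(\tau)$ changes this by $O(\delta^2\Vert\psi_\delta'\Vert_1)=O(\delta)$ in $L^1(dy)$. Lemma \ref{polyLem} therefore bounds the $L^1$ norm on $Q\times\RR$ by $O(\delta^\eta|Q|)$. Summing over $Q$ proves \eqref{decay}.

Finally, we have
\[
\nu_j*\varphi_{2^{-j}}-\nu_{j-1}*\varphi_{2^{1-j}}=\nu_j*\psi_{2^{-j}}-(\nu_{j-1}-\nu_j)*\varphi_{2^{1-j}}.
\]
The measures $\nu_{j-1}-\nu_j$ are positive, and their masses sum to at most $1$. Together with \eqref{decay}, this shows that the integrable functions $\nu_j*\varphi_{2^{-j}}$ converge in $L^1$. They also converge weakly to $\lim_j\nu_j$. So this limit is absolutely continuous, and it dominates the image of $(dt\times\mu)|_{\GG_0}$.
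\end{proof}

\subsection{A consequence of Yomdin's theorem}
We need the following case of Yomdin's quantitative Sard theorem \cite{Yom83}. If $g$ is a real $C^k$ function on a closed ball in $\RR^N$, $k\geq2$, and $0<\delta<1$, then $g(\{|\nabla g|\le\delta\})$ can be covered by $C\delta^{-N/k}$ intervals of length $\delta$. The constant depends only on $N$, $k$, the radius, and an upper bound for $\Vert g\Vert_{C^k}$.

\begin{lemma}\label{sardLem}
Let $f\colon W\to\RR^D$ be smooth, and suppose that $\dim D\pi(\ker Df)\le b$ at every point of $Z\subset W$. Then $\dim\pi(Z)\le\dim f(Z)+b$.
\end{lemma}

\begin{proof}
After splitting $Z$, we may assume that $\rank Df=a$ and $\rank D(f,\pi)=a+b'$ on $Z$, where $b'\le b$. Near a point of $Z$, choose $a$ components of $f$ and $b'$ components of $\pi$ with independent differentials. Denote them by $v$, and complete them to coordinates $(v,y)$ on a product of two closed balls. Countably many such charts cover $Z$, so we may assume that $Z$ lies in one. Then $\dim v(Z)\le\dim f(Z)+b'$. On $Z$ the maps $v$ and $(f,\pi)$ have the same rank, and hence $\partial_y\pi=0$ there.

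Let $v_0\in v(Z)$ and let $\delta>0$ be small. If $(v,y)\in Z$ and $|v-v_0|\le\delta$, then
\[
|\partial_y\pi(v_0,y)|+|\pi(v,y)-\pi(v_0,y)|\lesssim\delta.
\]
Apply Yomdin's theorem, with $k$ large, to each component of $\pi(v_0,\cdot)$. It shows that the image under $\pi$ of these points is covered by $O_\eps(\delta^{-\eps})$ balls of radius $\delta$, uniformly in $v_0$. Hence $\HH^s(v(Z))=0$ implies $\HH^{s+\eps}(\pi(Z))=0$ for every $\eps>0$.
\end{proof}

\subsection{Proof of Theorem \ref{smoothThm}}
For each $(t,w)$ we have $K(t,w)=\ker DJ^k_t(w)$ for all large $k$. In particular, $\fb_\infty$ is a Borel function, and the set $A$ in \eqref{defA} is Borel.

\medskip
\noindent{\bf Step 1.} We show that $\dim F_b(E)\le b+1$. Otherwise, choose $\alpha>1$ and $s$ with $b+\alpha<s<\dim\pi(A)$. Frostman's lemma for Souslin sets \cite[Appendix B]{BP17} gives an $s$-Frostman measure on $\pi(A)$. Lift it to $A$ by a measurable selection \cite[Theorem 18.1]{Kec95}, and restrict it to a compact set. We obtain a probability measure $\mu$ with compact support in $A$, such that $\mu(Z)=0$ whenever $\dim\pi(Z)<s$.

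Fix $t$ and $k$. Let $Z$ be the set of $w\in\supp\mu$ at which $\dim D\pi(\ker DJ^k_t)\le b$ and \eqref{jetCondition} fails for every $C$. The image of $\mu$ under $J_t^k$ has infinite upper $\alpha$-density at each point of $J_t^k(Z)$. Hence $\HH^\alpha(J^k_t(Z))=0$ by \cite[Theorem 6.9]{Mat95}. Lemma \ref{sardLem} gives $\dim\pi(Z)\le\alpha+b<s$, and so $\mu(Z)=0$.

It follows that $(dt\times\mu)$-almost every point of $\{\fb_\infty\le b\}$ lies in $\GG$. Since $|E|=0$, Lemma \ref{acLem} gives
\[
(dt\times\mu)\{(t,w)\colon(t,\gamma(t,w))\in E,\ \fb_\infty(t,w)\le b\}=0.
\]
By Fubini's theorem, this contradicts $\mu(A)=1$.

\medskip
\noindent{\bf Step 2.} Since $F_b(E)\ne\emptyset$, we have $\dim E\ge m$. By Step 1 we may assume that $\dim E<m+1$. Let $\Lambda\subset\RR$ be a self-similar Cantor set of dimension $\theta<m+1-\dim E$. Consider the family in one dimension higher given by
\[
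\tilde\gamma\big((t,t'),(w,a)\big)=\gamma(t,w)+at',\qquad\tilde\pi(w,a)=(\pi(w),a),\qquad t',a\in\RR.
\]
Its spaces $K$ are $K(t,w)\times\{0\}$, so $\fb_\infty$ is unchanged. The set
\[
\{(t,t',y+at')\colon(t,y)\in E,\ t'\in\RR,\ a\in\Lambda\}
\]
has dimension at most $\dim E+1+\theta<m+2$, and hence lies in a null Borel set $\tilde E$. For the new family, $F_b(\tilde E)\supset F_b(E)\times\Lambda$. Step 1 now gives $\dim F_b(E)+\theta\le b+1$. Let $\theta$ increase to $m+1-\dim E$. \qed


\section{Venetian blinds}\label{blindsSection}

\subsection{Hitting one family of graphs and missing another}
In this subsection $s=(s_1,\dots,s_p)\in\RR^p$, where $p\ge1$, and $\omega$ is a parameter in some Euclidean space.

\begin{lemma}\label{blindLem}
Let $\Omega$ and $Q\subset\RR^p$ be closed cubes, and let $h(\omega,s)$ be a smooth real function with $|\partial_{s_1}h|\ge2$ on $\Omega\times Q$. Let $s^0$ be an interior point of $Q$, and let $R\ge1$, $\eps>0$. Then there is an open set $U\subset Q\times\RR$ such that:
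\begin{enumerate}[(i)]
\item the set of $\omega\in\Omega$ for which the graph of $h(\omega,\cdot)$ meets $U$ has measure at most $\eps$;
\item the graph of every $g\in C^1(B(s^0,\eps))$ with $|\partial_{s_1}g|\le1$ and $|g(s^0)|\le R$ meets $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $s^0=0$ and work in the plane spanned by the $s_1$ axis and the vertical axis. For $|\theta|\le\frac12$, call $\{(a+\theta y,b+y)\colon|y|\le l/2\}$ a segment of \emph{tilt} $\theta$ and \emph{height} $l$. To \emph{turn} it to a tilt $\theta'\in[-\frac12,\frac12]$, replace it by the segment with the same center, tilt $\theta'$, and height $(1+2|\theta-\theta'|)l$.

If the graph of a $1$-Lipschitz function $g\colon\RR\to\RR$ meets a segment, then it meets the turned segment. To see this, put the center at the origin and suppose that $y=g(\theta y)$ with $|y|\le l/2$. The contraction $y'\mapsto g(\theta'y')$ has a fixed point $y'$, and
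\[
|y-y'|\le|\theta-\theta'||y|+\tfrac12|y-y'|.
\]
Thus $|y'|\le(1+2|\theta-\theta'|)l/2$, as required.

Let $J$ be a large integer. Choose $0<\rho<\eps$ so that $B(0,\rho)\subset Q$ and
\[
|\partial_{s_1}h(\omega,s)-\partial_{s_1}h(\omega,0)|\le1/J\quad\text{for }\omega\in\Omega,\ |s|<\rho.
\]
Put $\theta_0=0$, and $\theta_j=j/J-\frac12$ for $1\le j\le J$. We construct finite families $\mathcal L_j$ of segments of tilt $\theta_j$, contained in open sets $U_j\subset\RR^{p+1}$. Let $\mathcal L_0$ consist of the segment $\{0\}\times[-R-1,R+1]$, and let $U_0=B(0,\rho)\times\RR$. To obtain $\mathcal L_j$, cut the segments of $\mathcal L_{j-1}$ into pieces and turn each piece to tilt $\theta_j$. We take the pieces so short that the new segments lie in $U_{j-1}$. Then let $U_j$ be the $\eta_j$-neighbourhood of $\bigcup\mathcal L_j$, where $\eta_j$ is so small that $U_j\subset U_{j-1}$ and $\eta_j\#\mathcal L_j\le1/J$. Since $\sum|\theta_j-\theta_{j-1}|\le\frac32$, each $\mathcal L_j$ has total height at most $(2R+2)\exp(3)$.

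Fix $\omega\in\Omega$ and let $H_\omega(s,y)=h(\omega,s)-y$. Choose $j\ge1$ with $|\theta_j-1/\partial_{s_1}h(\omega,0)|\le1/J$. Along a segment of $\mathcal L_j$, the derivative of $H_\omega$ with respect to $y$ is $\theta_j\partial_{s_1}h-1=O_h(1/J)$. Since $H_\omega$ is Lipschitz, we obtain
\[
|H_\omega(U_J)|\le|H_\omega(U_j)|\lesssim_hR/J+\eta_j\#\mathcal L_j\lesssim R/J.
\]
The graph of $h(\omega,\cdot)$ meets $U_J+(0,v)$ if and only if $v\in H_\omega(U_J)$. By Fubini's theorem, there is $v\in[0,1]$ for which this occurs only on a set of $\omega$ of measure $O_h(R|\Omega|/J)$. Thus $U=U_J+(0,v)$ satisfies (i) if $J$ is large.

For (ii), restrict $g-v$ to the interval $[-\rho,\rho]$ of the $s_1$ axis and extend it to a $1$-Lipschitz function on $\RR$. Its graph meets the segment in $\mathcal L_0$. Hence it meets a segment of $\mathcal L_J$, necessarily at a point with $|s_1|<\rho$.
\end{proof}

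In the next lemma it is essential that the null set does not depend on $g$.

\begin{lemma}\label{contactLem}
Let $\Omega$ and $O\subset\RR^p$ be open, and let $h\colon\Omega\times O\to\RR^e$ be smooth. There is a null set $E_h\subset\Omega$ with the following property. For every open $O'\subset O$ and every smooth $g\colon O'\to\RR^e$, there is a residual set of $s\in O'$ at which
\[
\omega\in\Omega\setminus E_h,\ \ h(\omega,s)=g(s)\quad\Longrightarrow\quad h(\omega,\cdot)-g\ \text{ is flat at }s.
\]
\end{lemma}

\begin{proof}
It suffices to treat $e=1$ with the weaker conclusion $\partial_{s_1}h(\omega,s)=\partial_{s_1}g(s)$. Indeed, we can apply that statement to each component of each $\partial_s^\alpha h$, in each coordinate direction, and take the union of the null sets. Induction on $|\alpha|$ then gives $\partial_s^\alpha h(\omega,s)=\partial^\alpha g(s)$ for all $\alpha$.

Consider all quadruples $(a,\rho,\Omega_0,Q)$, where $a$ and $\rho>0$ are rational, $\Omega_0\subset\Omega$ and $Q\subset O$ are closed rational cubes, and $|\partial_{s_1}h-a|\ge2\rho$ on $\Omega_0\times Q$. If $\partial_{s_1}h(\omega,s)\ne\partial_{s_1}g(s)$, then for some quadruple we have $\omega\in\Omega_0$, and $s$ lies in the open set
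\[
G=\{s\in O'\cap\operatorname{int}Q\colon|\partial_{s_1}g(s)-a|<\rho\}.
\]
So it is enough to fix one quadruple and find a null set $E_0\subset\Omega_0$, independent of $g$, such that for a residual set of $s\in G$, every $\omega\in\Omega_0$ with $h(\omega,s)=g(s)$ lies in $E_0$. After subtracting $as_1$ from $h$ and $g$ and dividing by $\rho$, we may assume that $a=0$ and $\rho=1$.

Let $(s^j)$ be a dense sequence in $\operatorname{int}Q$. Let $U^j$ be given by Lemma \ref{blindLem} at the point $s^j$, with $R=j$ and $\eps=2^{-j}$. Let $E_0$ be the set of $\omega\in\Omega_0$ for which the graph of $h(\omega,\cdot)$ meets infinitely many $U^j$. It is null by the Borel--Cantelli lemma.

Every ball in $G$ contains $B(s^j,2^{-j})$ for infinitely many $j$ with $|g(s^j)|\le j$. Hence for each $i$, the open set $\{s\in G\colon(s,g(s))\in\bigcup_{j\ge i}U^j\}$ is dense in $G$. If $s$ lies in all of these sets, then $(s,g(s))$ lies in infinitely many $U^j$, and so $h(\omega,s)=g(s)$ forces $\omega\in E_0$.
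\end{proof}

\subsection{Families of constant rank}
\begin{lemma}\label{factorLem}
Let $\gamma\colon T\times W\to\RR^e$ be smooth and let $S\subset W$ have constant rank. Each point of $S$ has a neighbourhood $S'\subset S$ on which
\[
\gamma(t,w)=\phi(t,x(w)),
\]
where $x$ is a submersion of $S'$ onto an open set $X\subset\RR^{\fr(S)}$ with $\ker Dx=K_S$, and $\phi$ is smooth on $T\times X$. For every $\beta$, the set $\pi(\hat\beta\cap S)$ is a countable union of $\fb(S)$-dimensional submanifolds. Moreover, $S\subset R_{\fb(S)}$.
\end{lemma}

\begin{proof}
The differentials on $S$ of the scalar functions $w\mapsto\gamma_i(t,w)$, for $t\in T$ and $1\le i\le e$, have common kernel $K_S$. Choose $\fr(S)$ of these functions with independent differentials at the given point, and take them as the components of $x$. Nearby, $\ker Dx$ contains $K_S$ and has the same dimension, so the two are equal. Choose $S'$ so that $x$ has connected fibers. Then $\gamma(t,\cdot)$ is constant on the fibers, which gives $\phi$.

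For $w,w'\in S'$ we have $\beta_w=\beta_{w'}$ if and only if $x(w)=x(w')$. The restriction of $\pi$ to a fiber of $x$ has constant rank $\fb(S)$, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existThm}]
Countable unions of null sets are null, and countable unions of meagre sets are meagre. So the statement is local in $W$, and we may write $\gamma(t,w)=\phi(t,x(w))$ as in Lemma \ref{factorLem}. The kernel of $D_ux$ is $K_W\cap\ker\pi$, so $D_ux$ has constant rank
\begin{equation}\label{pointRank}
p=\fr(W)+\fb(W)-n.
\end{equation}
If $p=0$, every point is pinned and there is nothing to prove. Suppose $p\ge1$. By hypothesis $\fr(W)\le p+e$. Append zero components to $x$, and let $\phi$ be independent of the new variables. We may then assume that $\phi$ is defined on $T\times X$ with $X$ open in $\RR^{p+e}$.

We first define $E$. Let $\Psi(t,x)=(t,\phi(t,x))$. Each invertible rational matrix gives linear coordinates $x=(s,y)\in\RR^p\times\RR^e$. On the open set where $D_y\phi$ is invertible, the map $(t,s,y)\mapsto(\Psi(t,s,y),s)$ is a local diffeomorphism. Cover this set by countably many open sets, each mapped diffeomorphically onto a product $\Omega\times O\subset\RR^{m+e}\times\RR^p$. The $y$ component of the inverse is a smooth map $h\colon\Omega\times O\to\RR^e$ with
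\begin{equation}\label{implicitH}
\phi(t,s,h(\omega,s))=a\quad\text{for all }\omega=(t,a)\in\Omega,\ s\in O.
\end{equation}
In all we obtain countably many maps $h$. By Sard's theorem and Lemma \ref{contactLem}, there is a null Borel set $E$ that contains the critical values of $\Psi$ and every set $E_h$.

Now fix $z$. Locally, $x(z,\cdot)$ is a submersion onto a $p$-dimensional submanifold $Y\subset X$. Preimages of meagre sets under submersions are meagre. So it suffices to prove that for a residual set of $x\in Y$, and all $t\in T$,
\begin{equation}\label{goalY}
\Psi(t,x)\notin E\quad\Longrightarrow\quad\phi(t,\cdot)|_Y-\phi(t,x)\ \text{ is flat at }x.
\end{equation}
In each of our coordinate systems, the part of $Y$ where $s|_Y$ is a local diffeomorphism is a countable union of relatively open graphs $y=g(s)$. For each such $g$, and each $h$ from the same coordinate system, remove from $Y$ the meagre set given by Lemma \ref{contactLem} on their common domain.

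Let $x$ be a remaining point, and suppose that $\omega=\Psi(t,x)\notin E$. Then $D_x\phi(t,x)$ is surjective, so its kernel has dimension $p$. Choose rational coordinates in which the subspace $\{s=0\}$ is complementary both to this kernel and to $T_xY$. Then $x=(s,g(s))=(s,h(\omega,s))$ for one of our pairs $g,h$. Hence $h(\omega,\cdot)-g$ is flat at $s$. Comparing with \eqref{implicitH}, we see that $s'\mapsto\phi(t,s',g(s'))-\phi(t,x)$ is flat at $s$. This is \eqref{goalY}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{codimCor}]
If $n<e$, fix $u$; the union of the sets $\beta_{z,u}$ is null. Now let $n=e$.

Suppose that $D_u\gamma\not\equiv0$. The ranks of $v\mapsto\partial_v\gamma(\cdot,w)$ on $\RR^{n+d}$ and on $\ker\pi$ are lower semicontinuous in $w$. Hence some non-empty open subset of $\{w\colon D_u\gamma(\cdot,w)\not\equiv0\}$ has constant rank. Theorem \ref{existThm} applies to it, and each $\beta_w$ has a non-empty relatively open set of unpinned points. So $\Gamma$ admits Nikodym sets.

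If $D_u\gamma\equiv0$, then locally in $W$ we have $\gamma=\gamma(t,z)$. Let $\Psi(t,z)=(t,\gamma(t,z))$. If the critical set of $\Psi$ has positive measure, its image is a Nikodym set, by Sard's and Fubini's theorems. Otherwise preimages of null sets under $\Psi$ are null, and Fubini's theorem shows that there is no Nikodym set.
\end{proof}


\section{Tame geometry}\label{tameSection}
In Sections \ref{tameSection}--\ref{dimSection}, $\gamma$ is real valued and belongs to a quasianalytic class $C^M$.

Fix $w$, and let $f$ be a polynomial in the partial derivatives of $\gamma$, regarded as a function of $t\in T$. Then $f$ belongs to the class defined by a shift of the sequence $M$, which is again quasianalytic. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hor90},
\begin{equation}\label{QA}
\text{either }f\equiv0,\text{ or $f$ is nowhere flat.}
\end{equation}
In the second case, each zero of $f$ lies on one of the smooth hypersurfaces $\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\}$. So the zero set has dimension at most $m-1$. If $m=1$, it is discrete by Taylor's theorem.

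In particular, $\partial_v\gamma(\cdot,w)$ is flat at a point only if it vanishes identically. Thus $\fb_\infty=\fb(S)$ in every chart of a constant rank submanifold $S$. Let $F_S(E)$ be defined like $F(E)$, with $w$ restricted to $S$. If $E$ is null and $F_S(E)\ne\emptyset$, then Theorem \ref{smoothThm} gives
\begin{equation}\label{stratumBound}
\dim F_S(E)\le\min\big(\fn(S),\ \fb(S)+\dim E-m\big).
\end{equation}

We use the following theorem of Rolin, Speissegger and Wilkie. See \cite{Dri98} for the basic properties of definable sets.

\begin{theorem}[\cite{RSW03}]\label{RSWThm}
If $C^M$ is quasianalytic, then the expansion of the real field by the restrictions of $C^M$ functions to compact cubes is o-minimal and has $C^\infty$ cell decomposition. In particular, each definable set is a finite disjoint union of definable smooth submanifolds.
\end{theorem}

\begin{lemma}\label{stratLem}
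Let $B$ be an open cube with $\overline B\subset W$. Then $B$ is a finite union of constant rank submanifolds $S$ that satisfy $\dim\overline{\pi(S)}=\fn(S)$.
\end{lemma}

\begin{proof}
Fix a closed cube $T_0\subset T$. The restriction of $\gamma$ to $T_0\times\overline B$ is definable. By \eqref{QA}, $\partial_v\gamma(\cdot,w)\equiv0$ if and only if this function vanishes on $T_0$. Hence on a definable smooth submanifold $S\subset B$, the three quantities in Definition \ref{defRank} are definable functions of $w$.

Partition their common level sets into definable smooth submanifolds. The pieces of dimension $\dim S$ are open in $S$, so they have constant rank. The other pieces have smaller dimension, and we repeat the procedure on them. Starting from $S=B$, this stops after finitely many steps. For each resulting $S$, the set $\pi(S)$ is definable and has dimension $\fn(S)$, and a definable set has the same dimension as its closure.
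\end{proof}

Cover $W$ by countably many such cubes $B$. We call the resulting submanifolds \emph{strata}. There are countably many of them, and they cover $W$.

\begin{lemma}\label{reuseLem}
For each integer $j\ge0$ there is a set $Z_j\subset\RR^n$ of dimension at most $j$ with the following property. If $w\in R_j$ and $\pi(w)\notin Z_j$, then $\hat\beta_w$ meets a stratum $S$ with $\fb(S)\ge j$ and $\fn(S)\ge j+1$.
\end{lemma}

\begin{proof}
Let $Z_j$ be the union of the sets $\overline{\pi(S)}$ over the strata with $\fn(S)\le j$. Choose one of our cubes $B$ that contains $w$. It has finitely many strata, so some neighbourhood of $w$ is covered by strata with $\fn(S)\ge j+1$. Since $w\in R_j$, one of them satisfies $\HH^j(\pi(\hat\beta_w\cap S))>0$. By Lemma \ref{factorLem}, it has $\fb(S)\ge j$.
\end{proof}


\section{Proof of Theorem \ref{mainThm}}\label{mainSection}
Orthogonal projections do not increase $\HH^r$, so \ref{itemD} implies \ref{itemA}. We will show that \ref{itemC} implies both \ref{itemB} and \ref{itemD}, and that if \ref{itemC} fails, then \ref{itemA} and \ref{itemB} fail.

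\subsection{Case (I)}
Let $\beta=\beta_w$ with $w\in S$. By Lemma \ref{factorLem}, $\beta^*$ contains an $r$-dimensional submanifold $F$. Thus $\Gamma$ has massive $r$-reuse. Item \ref{itemD} holds with $E=\beta$, since the projection of $F$ to one of its tangent planes has non-empty interior.

\subsection{Case (II)}
\noindent{\bf Step 1.} We prove \ref{itemD}. Fix $w_0\in S$. Choose an $r$-dimensional subspace of $\pi(T_{w_0}S)$ that contains $\pi(K_S(w_0))$, and let $P$ be the orthogonal projection onto it. For $w$ near $w_0$, the map $P\pi|_S$ is a submersion and $\dim P\pi(K_S(w))=r-1$. So a neighbourhood of $w_0$ in $S$ has coordinates $(z',u')$, with $z'=P\pi(w)$, that range over an open set $W'\subset\RR^r\times\RR^{\dim S-r}$.

Regard $z'$ as prescribed and $u'$ as free. Then $W'$ has constant rank, with $\fb(W')=r-1$ and $\fr(W')=\fr(S)$. Theorem \ref{existThm} gives a null Borel set $E$ such that for every $z'$ in a non-empty open set, there is $w=(z',u')$ for which $\beta_w\setminus E$ consists of pinned points.

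By \eqref{pointRank}, the functions $\partial_{u_i'}\gamma(\cdot,w)$ span a space of dimension $\fr(S)-1\ge1$. So one of them is not identically zero. It has the form $\partial_v\gamma(\cdot,w)$ with $v\in T_wS$, and the pinned points lie above its zero set. By \eqref{QA}, they form a set of dimension at most $m-1$, which is discrete if $m=1$. Thus \ref{itemD} holds, where $F$ is the set of the points $\pi(w)$.

\medskip
\noindent{\bf Step 2.} We prove \ref{itemB}. Let $V=(V',V_{m+1})$ be a smooth vector field on $\RR^m\times\RR$, and put $\Theta(t,y)=-V'/V_{m+1}$ on the open set where $V_{m+1}\ne0$. The field $V$ is non-zero and normal to $\beta_w$ at $(t,\gamma(t,w))$ if and only if $\Theta$ is defined there and
\begin{equation}\label{normalEq}
\nabla_t\gamma(t,w)-\Theta(t,\gamma(t,w))=0.
\end{equation}
The derivative of a smooth function vanishes at almost every point of its zero set. Hence at almost every $(t,w)\in T\times S$ that satisfies \eqref{normalEq}, we have
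\begin{equation}\label{linearizedEq}
\nabla_t\partial_v\gamma(t,w)=\partial_v\gamma(t,w)\,\partial_y\Theta(t,\gamma(t,w))\quad\text{for all }v\in T_wS.
\end{equation}

Fix $w\in S$. Since $\fr(S)\ge2$, there are linearly independent functions $f,g$ of the form $\partial_v\gamma(\cdot,w)$ with $v\in T_wS$. Equation \eqref{linearizedEq} implies that $f\nabla g-g\nabla f$ vanishes at $t$. This expression is not identically zero. Otherwise $g/f$ would be constant on a ball, and \eqref{QA} would make $f$ and $g$ dependent. By \eqref{QA} again, \eqref{linearizedEq} holds only for a null set of $t$.

We conclude that \eqref{normalEq} holds only on a null subset of $T\times S$. So for any countable set $\mathcal V$ of vector fields, almost every $w\in S$ gives a hypersurface not covered by $\mathcal V$. Choose a compact set of such $w$ that has positive measure in $S$. Since $\pi|_S$ has constant rank $\fn(S)\ge r$, its image has positive $\HH^r$ measure. This image lies in $Q_r(\mathcal V)$, because $S\subset R_{r-1}$.

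\subsection{The remaining case}
Suppose that \ref{itemC} fails. Then every stratum has $\fb(S)\le r-1$. Since $\fn\le\fb+\fr$, each stratum satisfies at least one of the following:
\begin{equation}\label{threeTypes}
\fn(S)\le r-1;\qquad\fb(S)\le r-2;\qquad(\fr(S),\fb(S),\fn(S))=(1,r-1,r).
\end{equation}
Let $E$ be a null Borel set. In the first two cases, \eqref{stratumBound} gives $\HH^r(F_S(E))=0$.

Consider the third case. Work in a small neighbourhood $S'$ as in Lemma \ref{factorLem}; here $x$ is real valued. The spaces $K_S\cap\ker\pi$ and $TS\cap\ker\pi$ both have dimension $\dim S-r$, so they coincide. After shrinking $S'$, we can therefore write $x=\tilde x\circ\pi$, where $\tilde x$ is a submersion on the $r$-dimensional manifold $\pi(S')$.

For each $x$, the function $\partial_x\phi(\cdot,x)$ equals $\partial_v\gamma(\cdot,w)$ for some $w$ and some $v\notin K_S(w)$. By \eqref{QA} it is non-zero almost everywhere. Thus $\Psi(t,x)=(t,\phi(t,x))$ is a local diffeomorphism on an open set $O$ that has full measure in every slice $T\times\{x\}$. This has two consequences.

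First, $\Psi^{-1}(E)$ is null. So the hypersurfaces that meet $E$ in positive measure correspond to a null set of $x$. Its preimage under $\tilde x$ is $\HH^r$-null. Covering $S$ by countably many sets $S'$, we obtain $\HH^r(F_S(E))=0$. Taking the union over all strata shows that \ref{itemA} fails.

Second, cover $O$ by countably many balls such that $\Psi$ is a diffeomorphism on a neighbourhood of the closure of each. For each ball, multiply $\nabla(x\circ\Psi^{-1})$ by a cutoff equal to $1$ on the image of the ball, so that it extends to a smooth vector field on $\RR^{m+1}$. These fields cover every $\beta_w$ with $w\in S'$. Hence a single countable set $\mathcal V$ covers all hypersurfaces that come from strata of the third kind in \eqref{threeTypes}.

A stratum with $\fb(S)\ge r-1$ and $\fn(S)\ge r$ must be of the third kind. So Lemma \ref{reuseLem} gives $Q_r(\mathcal V)\subset Z_{r-1}$, which is $\HH^r$-null. Finally, Lemma \ref{factorLem} gives $\dim\beta^*\le r-1$ for every $\beta$, so there is no massive $r$-reuse. Thus \ref{itemB} fails. \qed


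\section{Proof of Theorem \ref{dimThm}}\label{dimSection}
By Lemma \ref{factorLem}, $b_*$ is the largest value of $\fb(S)$ over the strata. By Lemmas \ref{factorLem} and \ref{reuseLem}, we have $\dim\pi(R_{b_*})>b_*$ if and only if some stratum satisfies
\begin{equation}\label{movingStratum}
\fb(S)=b_*<\fn(S).
\end{equation}
The bound \eqref{stratumBound} shows that $\dim F(E)\le b_*+\sigma$ in all cases, and that $\dim F(E)\le b_*$ if no stratum satisfies \eqref{movingStratum}. The value $b_*$ is attained when $E$ is a single hypersurface with $\dim\beta^*=b_*$.

Suppose now that $S$ satisfies \eqref{movingStratum}. Near a point $w_0\in S$, choose coordinates on $S$ in which the submersion $x$ is linear. Choose $v_1,\dots,v_{b_*}\in K_S(w_0)$ and $v_0\in T_{w_0}S$ whose images under $\pi$ are linearly independent. In these coordinates, put $w(a)=w_0+\sum_{i=0}^{b_*}a_iv_i$ for $a\in(-\eps,\eps)^{b_*+1}$. If $\eps$ is small, then $a\mapsto\pi(w(a))$ is an embedding, while $\beta_{w(a)}$ depends only on $a_0$.

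Let $\Lambda\subset(-\eps,\eps)$ be a non-empty compact null set of dimension $\sigma$, and let $E$ be the union of the $\beta_{w(a)}$ with $a_0\in\Lambda$. Then $E$ is a smooth image of $T\times\Lambda$. Hence it is $\sigma$-compact and null, and $\dim E\le m+\sigma$. The set $F(E)$ contains a diffeomorphic copy of $\Lambda\times(-\eps,\eps)^{b_*}$, so $\dim F(E)\ge b_*+\sigma$. \qed


\section{Proof of Theorem \ref{sharpThm}}\label{sharpSection}
All our examples are families of parabolas of the form
\[
\gamma_q(t,z,u)=u+z_2t+q(z,u)t^2.
\]
We write $\ell_{x,u}=\{(t,u+xt)\colon0\le t\le1\}$ and $\Vert f\Vert_M=\sup_\alpha\Vert\partial^\alpha f\Vert_\infty/(2^{|\alpha|}M_{|\alpha|})$.

We first need bump functions of finite norm. Let $a_0=\eps$ and $a_j=\min(\eps,M_{j-1}/M_j)$ for $j\geq1$. This sequence is non-increasing. Since $C^M$ is not quasianalytic, its sum tends to $0$ with $\eps$. By \cite[Theorem 1.3.5]{Hor90}, there is a smooth $b\ge0$ with integral $1$ and support in $[0,\sum a_j]$ such that
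\[
|b^{(k)}|\le2^k/(a_0\cdots a_k)\lesssim_\eps2^kM_k.
\]
By a \emph{bump} we mean a translate of such a function, or a tensor product of two of them. Since $M_iM_j\le M_{i+j}$, every bump has finite norm. There are bumps with arbitrarily small support that are positive at any given point.

\subsection{Nikodym sets without reuse}
Let $E_0$ be a compact null set that contains a segment $\ell_{x,u}$ for each slope $x\in[0,1]$. This is a classical Besicovitch set; see for example \cite{Kah69}. Choose $\eta_J>0$ so that the $\eta_J$-neighbourhood of $E_0$ has measure at most $4^{-J}$.

Let $C\subset(0,1)$ be compact and nowhere dense, with $|C|>0$. Choose bumps $b_j$, each supported in an interval disjoint from $C$, so that the sets $\{b_j>0\}$ cover $(0,1)\setminus C$. Their primitives $B_j(x)=\int_{-\infty}^xb_j$ have finite norm and take only the values $0$ and $1$ on $C$. Define
\[
q(z_1)=\sum_{j\ge1}c_jB_j(z_1),
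\]
where the $c_j>0$ are so small that $\sum c_j\Vert B_j\Vert_M<\infty$ and $\sum_{j>J}c_j<\eta_J$ for every $J\geq1$. Then $q\in C^M$, and $q$ is strictly increasing on $(0,1)$. So the curves defined by $\gamma_q$ are all distinct.

Consider the compact set
\[
E=\{(t,y+at^2)\colon(t,y)\in E_0,\ 0\le t\le1,\ a\in q(C)\}.
\]
We have $F(E)\supset C\times(0,1)$. For each $J$, the set $q(C)$ is covered by $2^J$ intervals of length less than $\eta_J$. Hence $E$ is covered by $2^J$ images of the $\eta_J$-neighbourhood of $E_0$ under maps $(t,y)\mapsto(t,y+at^2)$. These maps preserve area, so $|E|\le2^{-J}$ for all $J$. This proves (i).

\subsection{Reuse without Nikodym sets}
Fix bumps $b_j$ on $\RR^2$ such that every point lies in sets $\{b_j>0\}$ of arbitrarily small diameter. Fix $c_j>0$ with $\sum c_j\Vert b_j\Vert_M<\infty$. For a non-empty compact set $K\subset[0,1]\times\RR$, define
\[
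\theta_K=\sum_jc_j\min\big(1,\dist(K,\supp b_j)\big)\,b_j,\qquad q_K(z,u)=z_1\theta_K(z_2,u).
\]
The function $\theta_K$ belongs to $C^M$ and vanishes exactly on $K$. As an element of $C^\infty$, it depends continuously on $K$ in the Hausdorff metric. Let $\Gamma_K$ be the family defined by $\gamma_{q_K}$.

If $(z_2,u)\notin K$, then the derivatives of $\gamma_{q_K}$ in $z_1,z_2,u$ are linearly independent polynomials in $t$, so $\fb_\infty=0$. By Theorem \ref{smoothThm}, these parameters contribute a set of dimension at most $1$ to $F(E)$ when $E$ is null. If $(z_2,u)\in K$, then $\beta_{z,u}$ is $\ell_{z_2,u}$ without its endpoints, for every $z_1$. Therefore $\Gamma_K$ admits Nikodym sets if and only if some null Borel set $E$ satisfies
\[
|\{x\colon\HH^1(\ell_{x,u}\cap E)>0\text{ for some $u$ with }(x,u)\in K\}|>0.
\]
For a Borel function $f\colon[0,1]\to\RR$, let $\nu_f$ be the image of Lebesgue measure on $[0,1]^2$ under $(t,x)\mapsto(t,f(x)+xt)$. Fubini's theorem now gives the following.

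\begin{lemma}\label{graphLem}
If $K$ is covered by the graphs of countably many Borel functions $f$ with $\nu_f$ absolutely continuous, then $\Gamma_K$ does not admit Nikodym sets. If $K$ contains the graph of a Borel function $f$ with $\nu_f$ singular, then $\Gamma_K$ admits Nikodym sets.
\end{lemma}

Write $x=\sum x_j2^{-j}$ in binary, and let $f(x)=\sum x_{2j}2^{-j}$. Let $\mu$ be the image of Lebesgue measure on $[0,1]$ under $x\mapsto(x,f(x))$. Up to a null set of $x$, membership of $(x,f(x))$ in a dyadic square of side $2^{-j}$ determines $x_1,\dots,x_j$ and $x_2,x_4,\dots,x_{2j}$. These are at least $3j/2$ digits, so $\mu$ gives mass $O(\rho^{3/2})$ to each ball of radius $\rho$. The $1$-jet map $(x,u)\mapsto(u+xt,x)$ is a linear isomorphism, so $\nu_f$ is absolutely continuous by Lemma \ref{acLem}.

Let $K\subset(0,1)\times\RR$ be a compact subset of the graph of $f$ with $\mu(K)>0$. By Lemma \ref{graphLem}, $\Gamma_K$ does not admit Nikodym sets. On the other hand, $(0,1)\times K\subset R_1$. For a fixed $t$ and a fixed vector field, condition \eqref{normalEq} for $\ell_{x,u}$ reads $x=\Theta(t,u+xt)$. It defines a smooth one-dimensional submanifold of the $(x,u)$ plane, which is $\mu$-null. By Fubini's theorem, for any countable $\mathcal V$ and $\mu$-almost every $(x,u)$, the segment $\ell_{x,u}$ is not covered by $\mathcal V$. Hence $Q_2(\mathcal V)$ contains $(0,1)\times A$ for a Borel set $A$ with $|A|>0$. This proves (ii).

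\subsection{No Borel criterion exists}
We use two results from descriptive set theory.
\begin{itemize}
\item (Kechris--Louveau--Woodin; \cite[Theorem 21.22]{Kec95}.) Let $\mathcal A$ and $\mathcal B$ be disjoint subsets of a Polish space, with $\mathcal A$ Souslin. Suppose that no $F_\sigma$ set contains $\mathcal A$ and misses $\mathcal B$. Then there is a Cantor set $\mathcal C\subset\mathcal A\cup\mathcal B$ in which $\mathcal C\cap\mathcal B$ is countable and dense.
\item (Hurewicz; \cite[\S27.B]{Kec95}.) If $D$ is a countable dense subset of a Cantor set $\mathcal C$, then the compact subsets of $D$ do not form a Borel set in the space of compact subsets of $\mathcal C$.
\end{itemize}

Let $\mathcal U_j$ be the set of $f\in C[0,1]$ such that $\nu_f(U)>1-2^{-j}$ for some open set $U$ with $|U|<2^{-j}$. It is open, because $f\mapsto\nu_f(U)$ is lower semicontinuous.

It is also dense. Apply Theorem \ref{existThm} to the family $u+xt$, with $x$ prescribed and $u$ free. No point is pinned, so there is a null Borel set $E$ for which the Borel set $\{(x,u)\colon\HH^1(\ell_{x,u}\setminus E)=0\}$ is dense in every vertical line. Given $f_0\in C[0,1]$ and $\eps>0$, choose a measurable function $f_1$ with $|f_1-f_0|<\eps$ whose graph lies in this set. By Lusin's theorem, there is $f\in C[0,1]$ with $|f-f_0|\le\eps$ that agrees with $f_1$ outside a set of measure less than $2^{-j}$. Then $\nu_f(E)>1-2^{-j}$, so $f\in\mathcal U_j$.

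Thus $\mathcal A=\bigcap_j\mathcal U_j$ is a dense $G_\delta$ set, and $\nu_f$ is singular for $f\in\mathcal A$. Let $\mathcal B$ be the set of polynomials with rational coefficients. For $f\in\mathcal B$ the measure $\nu_f$ is absolutely continuous, since the Jacobian $f'(x)+t$ is non-zero almost everywhere. An $F_\sigma$ set that misses the dense set $\mathcal B$ is meagre, so it cannot contain $\mathcal A$. We obtain a Cantor set $\mathcal C\subset\mathcal A\cup\mathcal B$ as above.

For a non-empty compact set $L\subset\mathcal C$, let $K(L)$ be the union of the graphs of the functions in $L$. This set is compact and depends continuously on $L$. Hence the defining function of $\Gamma_{K(L)}$ depends continuously on $L$ in $C^\infty(\RR^4)$. By Lemma \ref{graphLem}, $\Gamma_{K(L)}$ fails to admit Nikodym sets if and only if $L\subset\mathcal C\cap\mathcal B$. By Hurewicz's theorem this is not a Borel condition on $L$. Therefore the defining functions that admit Nikodym sets do not form a Borel set. \qed


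\end{document}
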